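\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE\bf The tadpole inequality for Hodge cycles\\[1mm] on Fermat varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
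We prove that the codimension of the Hodge locus of any integral Hodge cycle on a Fermat variety is at most a constant times the self-intersection of its primitive part. The constant depends only on the dimension, and the same holds for weighted Fermat varieties. This is the inequality predicted by the tadpole conjecture, at the Fermat point and uniformly in the degree. It follows from a structure theorem: an integral Hodge cycle is a sum of few classes, each attached to a complete intersection of binomials of bounded degree. As an application, we prove the integral Hodge conjecture for cycles of small self-intersection on Fermat varieties, and show that in large degree the shortest Hodge cycles are the linear ones.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ be even, let $S=\C[x_0,\ldots,x_{n+1}]$, and let $X\subseteq\P^{n+1}$ be a smooth hypersurface of degree $d\geq 2$ with hyperplane class $\theta$. An integral Hodge cycle $\lambda\in H^n(X,\Z)\cap H^{\frac n2,\frac n2}(X)$ has two basic measures of size. The first is topological, namely
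$$
\|\lambda\|^2:=(-1)^{\frac n2}\int_X\lambda_\prim\wedge\lambda_\prim\geq 0 .
$$
The second is the codimension of its \emph{Hodge locus} $V_\lambda\subseteq S_d$, the germ of those deformations of $X$ on which the parallel transport of $\lambda$ is still a Hodge cycle. The locus does not change when $\lambda$ is rescaled, so a bound for its codimension in terms of $\|\lambda\|^2$ has to come from integrality. The tadpole conjecture predicts a linear bound. We prove it for Fermat varieties.

\begin{thm}\label{main}
For every even $n\geq 2$ there is a constant $C_n$ such that, for every degree $d$ and every integral Hodge cycle $\lambda$ on the Fermat variety $X=\{x_0^d+\cdots+x_{n+1}^d=0\}$,
$$
\codim V_\lambda\leq C_n\,\|\lambda\|^2 .
$$
More precisely, $V_\lambda$ contains the germ of a linear space of at most this codimension.
\end{thm}

The bound concerns the locus itself, which is often singular or non-reduced at the Fermat point. It implies the same bound for the Zariski tangent space. Its order is optimal: a linear cycle has $\|\lambda\|^2=(d-1)^{\frac n2+1}/d$, and for large $d$ its Hodge locus has codimension $\binom{d+n/2}{n/2}-(\frac n2+1)^2$. At the other extreme, if $\lambda$ survives in no non-trivial deformation of $X$, then
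$$
\|\lambda\|^2\geq C_n^{-1}\left(\binom{d+n+1}{n+1}-(n+2)^2\right),
$$
which for large $d$ is a fixed positive fraction of the Euler characteristic of $X$.

From now on $F:=x_0^d+\cdots+x_{n+1}^d$ and $X:=\{F=0\}$. Theorem \ref{main} is deduced from the following description of all integral Hodge cycles on $X$.

\begin{thm}\label{structure}
For every even $n\geq 2$ there is a constant $C'_n$ with the following property. For every $d$ and every integral Hodge cycle $\lambda$ on $X$ there are complex classes $\lambda_1,\ldots,\lambda_s\in H^{\frac n2,\frac n2}(X)_\prim$ and ideals $\mathfrak b_1,\ldots,\mathfrak b_s\subseteq S$ such that $\lambda_\prim=\lambda_1+\cdots+\lambda_s$ and:
\begin{itemize}
\item[(i)] $\mathfrak b_l$ is generated by $r_l\leq\frac n2+1$ homogeneous binomials of degree at most $C'_n$, in pairwise disjoint sets of variables.
\item[(ii)] Along the germ of $F+(\mathfrak b_l)_d$, the parallel transport of $\lambda_l$ stays in the step $\mathsf F^{\frac n2}$ of the Hodge filtration.
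\item[(iii)] $\displaystyle\sum_{l=1}^s d^{\,n+1-r_l}\leq C'_n\,\|\lambda\|^2$.
\end{itemize}
\end{thm}

The periods of $\lambda$ over the Pham vanishing cycles form an integer valued function on $(\Z/d)^{n+2}$, and $\|\lambda\|^2$ is a weighted $L^2$ norm of its Fourier transform (\S\ref{periods}). The Hodge condition confines this transform to finitely many cosets of subtori, independent of $d$ (\S\ref{cosets}). The piece on each coset is governed by binomial equations, one system of equations for each coset in the support of an auxiliary function (\S\ref{binomial}). The difficulty is to split $\lambda$ into such pieces with small supports. Orthogonal projection does not achieve this, since it destroys integrality, and a very small error can change the dimension of a Hodge locus completely. We use instead that suitable iterated differences of the auxiliary functions are integers, and hence vanish at most points. A stability theorem on finite abelian groups (\S\ref{sparse}) turns this into an exact splitting.

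The tadpole conjecture was proposed by Bena, Bl\aa b\"ack, Gra\~na and L\"ust \cite{BBGL} for fluxes on Calabi--Yau fourfolds; see \cite[\S2.4]{FL} for a formulation in terms of Hodge loci. It has been examined near the boundary of moduli spaces in \cite{GGHHP}, and for fluxes on D7-branes in \cite{BBG}. At the Fermat point it has been tested by explicit computation, by Braun and Valandro \cite{BV} and Braun, Fortin, L\'opez Garc\'ia and Villaflor \cite{BFLV} for the sextic fourfold, and by Fortin and L\'opez Garc\'ia \cite{FL} in weighted projective spaces. Such computations rest on explicit period formulas like those of \cite{Vil}. The theorem of Cattani, Deligne and Kaplan \cite{CDK} gives finitely many Hodge loci of bounded self-intersection in each degree, but no estimate for their dimension. The general estimates we know of at the Fermat point are lower bounds for the codimension \cite{Mov17, Vil22, DV}. Upper bounds are available when one starts from a given algebraic cycle, as in \cite{Vil}. The rational Hodge conjecture for Fermat varieties follows from the recently announced result \cite{OAI} on CM abelian varieties. We do not use it, and algebraicity alone gives no control of a representing cycle in terms of $\|\lambda\|^2$.

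The constant can also be taken independent of weights. Let $w_0,\ldots,w_{n+1}$ be divisors of $d$ with greatest common divisor $1$, and consider the weighted Fermat variety
$$
X_w:=\{y_0^{d/w_0}+\cdots+y_{n+1}^{d/w_{n+1}}=0\}\subseteq\P(w_0,\ldots,w_{n+1}).
$$
For a Hodge cycle $\lambda\in H^n(X_w,\Z)$ define $\|\lambda\|^2$ as above, and let $V_\lambda$ be its Hodge locus in the space of polynomials of weighted degree $d$.

\begin{thm}\label{weighted}
The constant $C_n$ can be chosen so that $\codim V_\lambda\leq C_n\|\lambda\|^2$ for all $d$, all weights $w$ as above, and all integral Hodge cycles $\lambda$ on $X_w$.
\end{thm}

Finally, Theorem \ref{structure} determines the short vectors of the Hodge lattice. No condition on the prime factors of $d$ is imposed, so linear cycles need not span the space of Hodge cycles.

\begin{thm}\label{short}
For every even $n\geq 2$ there is $c_n>0$ such that every integral Hodge cycle on $X$ with $\|\lambda\|^2<c_n\,d^{\frac n2+1}$ is the class of an algebraic cycle with integer coefficients. In fact
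$$
\lambda=k_0\,\theta^{\frac n2}+\sum_{l=1}^s k_l[\Pi_l],\qquad k_l\in\Z,\qquad \sum_{l=1}^s k_l^2\leq\frac{2\|\lambda\|^2}{(d-1)^{\frac n2}},
$$
where the $\Pi_l\subseteq X$ are linear spaces of dimension $\frac n2$. If $d>c_n^{-1}$, then every integral Hodge cycle with $\lambda_\prim\neq0$ satisfies $\|\lambda\|^2\geq(d-1)^{\frac n2+1}/d$, with equality only if $\lambda_\prim=\pm[\Pi]_\prim$ for such a linear space $\Pi$.
\end{thm}

We do not treat arbitrary smooth hypersurfaces, nor the numerical value of the constant in the tadpole conjecture; see \S\ref{final}.

\section{Periods and Hodge loci}\label{periods}

\begin{notation}
Put $N:=n+2$, $m:=\frac n2+1$ and $\e(t):=\exp(2\pi\ii\,t)$. Unless otherwise stated, the constants in $O(\cdot)$ depend only on $n$. The group $G:=(\Z/d)^N$ acts on $X$ by $x_i\mapsto\e(g_i/d)x_i$, and $\epsilon_0,\ldots,\epsilon_{n+1}$ is its standard basis. Its character group $\hat G$ is the $d$-torsion of the torus $\T:=(\R/\Z)^N$. For $f:G\to\C$ we write
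$$
\hat f(\alpha):=d^{-N}\sum_{g\in G}f(g)\,\e(\alpha\cdot g),\qquad (\tau_hf)(g):=f(g-h).
$$
Thus $\tau_h$ multiplies $\hat f$ by $\e(\alpha\cdot h)$, and the mean of $|f|^2$ is $\sum_{\alpha\in\hat G}|\hat f(\alpha)|^2$. The support of $\hat f$ is the \emph{spectrum} of $f$. For a function $f$ on any finite set, $\mu(f)\in[0,1]$ is the proportion of points at which $f\neq0$.

Let $\T^\circ\subseteq\T$ be the set of points with no zero coordinate. For $0\neq t\in\R/\Z$ let $\psi(t)\in(-\frac12,\frac12)$ be the fractional part of $t$ minus $\frac12$, and put
$$
\mathfrak B:=\Big\{\alpha\in\T^\circ:\ \sum_i\psi(\alpha_i)=0\Big\}.
$$
\end{notation}

For $a\in\Z_{>0}^N$ with $|a|:=\sum a_i=qd$ let
$$
\omega_a:=\res\left(\frac{x^{a-1}\Omega}{F^q}\right),\qquad x^{a-1}:=\prod_ix_i^{a_i-1},\qquad \Omega:=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_{n+1}.
$$
We use three known facts.

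First, on any smooth hypersurface the residues with poles of order $q\leq\frac n2$ span $\mathsf F^{\frac n2+1}H^n$ \cite{Gri}. On $X$, the $\omega_a$ with all $a_i<d$ form a basis of $H^n(X,\C)_\prim$. They are eigenvectors of $G$ with distinct characters, and those with $q=m$ form a basis of $H^{\frac n2,\frac n2}(X)_\prim$ \cite{Shi}. Griffiths' reduction of the pole order gives
\begin{equation}\label{reduction}
\omega_{a+d\epsilon_i}=\frac{a_i}{qd}\,\omega_a,\qquad\qquad \omega_a=0\ \text{ if some } a_i\in d\Z .
\end{equation}

Second, there are integral cycles $\delta_g=g_*\delta_0$, $g\in G$, in the affine chart $x_0=1$ of $X$, such that for $0<a_i<d$ and $|a|=md$
\begin{equation}\label{pham}
\int_{\delta_g}\omega_a=\kappa_1\,\gamma(a)\,\e(a\cdot g/d),\qquad \gamma(a):=\prod_{i=0}^{n+1}\Gamma(a_i/d)\big(1-\e(a_i/d)\big).
\end{equation}
Here $\kappa_1$ is independent of $a$ and $g$, and $|\kappa_1|^{-1}=2\pi\,(\frac n2)!\,d^{n+1}$. The cycle $\delta_0$ is Pham's alternating sum of translates of the simplex $\{x_i=\e(-\frac1{2d})t_i^{1/d}:\ t_i\geq0,\ \sum_{i\geq 1}t_i=1\}$, and \eqref{pham} comes from Dirichlet's integral; see \cite[\S7]{Del} and \cite[Chapter 15]{MovBook}.

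Third, for $a,b$ as in \eqref{pham}, the integral $\int_X\omega_a\wedge\omega_b$ vanishes unless $b=a^*:=(d-a_i)_i$. In that case it equals a constant $\kappa_2$ with $|\kappa_2|=(2\pi)^n/((\frac n2)!^2\,d^{n+1})$ \cite[Proposition 6.1]{Vil}.

We will use the reflection formula in the form
\begin{equation}\label{reflection}
\Gamma(z)\big(1-\e(z)\big)=\frac{-2\pi\ii\;\e(z/2)}{\Gamma(1-z)} .
\end{equation}

\begin{dfn}
The \emph{period function} of $\lambda\in H^{\frac n2,\frac n2}(X)$ is $p_\lambda(g):=\int_{\delta_g}\lambda$. It depends only on $\lambda_\prim$. We define a linear form $M_\lambda:S\to\C$ by
$$
M_\lambda(x^{a-1}):=\hat p_\lambda(a/d)\prod_i\Gamma(a_i/d),\qquad a\in\Z_{>0}^N .
$$
\end{dfn}

\begin{prop}\label{dictionary}
The map $\lambda\mapsto p_\lambda$ identifies $H^{\frac n2,\frac n2}(X)_\prim$ with the space of functions on $G$ with spectrum in $\mathfrak B$. For real $\lambda$,
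\begin{equation}\label{norm}
\|\lambda\|^2=d^{n+1}\sum_{\alpha\in\hat G\cap\mathfrak B}\frac{|\hat p_\lambda(\alpha)|^2}{\prod_i|1-\e(\alpha_i)|}.
\end{equation}
Moreover there is $\kappa\neq0$, depending only on $n$ and $d$, such that for all $q\geq1$ and $P\in S_{qd-N}$
\begin{equation}\label{moments}
\int_X\lambda\wedge\res\left(\frac{P\Omega}{F^q}\right)=\frac{\kappa}{(q-1)!}\,M_\lambda(P).
\end{equation}
\end{prop}

\begin{proof}
Write $\lambda=\sum c_a\omega_a$, with $0<a_i<d$ and $|a|=md$. By \eqref{pham}, $\hat p_\lambda(-a/d)=\kappa_1\gamma(a)c_a$, and all other Fourier coefficients vanish. This proves the first claim. We have $\gamma(a)\gamma(a^*)=(2\pi)^N\prod_i|1-\e(a_i/d)|$ and $\int_X\lambda\wedge\lambda=\kappa_2\sum c_ac_{a^*}$. Since $|\kappa_2\kappa_1^{-2}(2\pi)^{-N}|=d^{n+1}$, this gives \eqref{norm}.

For the same $a$ we have $\int_X\lambda\wedge\omega_a=\kappa_2c_{a^*}=\kappa_2\kappa_1^{-1}\hat p_\lambda(a/d)/\gamma(a^*)$. By \eqref{reflection}, the product $\gamma(a^*)\prod_i\Gamma(a_i/d)$ does not depend on $a$. This is \eqref{moments} for $P=x^{a-1}$. If all $a_i<d$ but $q\neq m$, or if some $a_i\in d\Z$, both sides of \eqref{moments} vanish. Finally, by \eqref{reduction}, replacing $a$ by $a+d\epsilon_i$ multiplies both sides by $a_i/(qd)$.
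\end{proof}

The next criterion is read off from the Taylor series of the periods at the Fermat point, which Movasati introduced as a tool for studying Hodge loci \cite{Mov16}.

\begin{prop}\label{criterion}
Let $\lambda\in H^{\frac n2,\frac n2}(X)_\prim$ and let $\mathfrak b\subseteq S$ be a homogeneous ideal. Suppose that
\begin{equation}\label{vanishing}
M_\lambda\big((\mathfrak b^j)_{qd-N}\big)=0\qquad\text{whenever } j\geq1\text{ and } j>q-m .
\end{equation}
Then the parallel transport of $\lambda$ stays in $\mathsf F^{\frac n2}$ along the germ of $F+\mathfrak b_d$.
\end{prop}

\begin{proof}
Let $E\in\mathfrak b_d$ be small, and let $\lambda_E$ be the transport of $\lambda$ to $X_E=\{F-E=0\}$. The periods of residues against $\lambda_E$ are integrals over one fixed tube in $\P^{n+1}\setminus X$. Expanding $(F-E)^{-q}$ on this tube and using \eqref{moments}, we find
$$
\int_{X_E}\lambda_E\wedge\res\left(\frac{P\Omega}{(F-E)^q}\right)=\frac{\kappa}{(q-1)!}\sum_{j\geq0}\frac{M_\lambda(PE^j)}{j!}.
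$$
Let $q\leq m-1$. The term $j=0$ vanishes by the type of $\lambda$. The others vanish by \eqref{vanishing}, because $PE^j\in(\mathfrak b^j)_{(q+j)d-N}$. Hence $\lambda_E$ is orthogonal to $\mathsf F^{\frac n2+1}$.
\end{proof}

\section{Balanced cosets}\label{cosets}

Let $\mathfrak H\subseteq\T$ be the set of torsion points $\alpha$ such that $t\alpha\in\mathfrak B$ for all $t$ prime to the order of $\alpha$. These are the Hodge characters of all Fermat varieties of dimension $n$ \cite{Shi}. If $\lambda$ is an integral Hodge cycle, then $p_\lambda$ has integer values. Its spectrum is therefore Galois stable, and so it is contained in $\mathfrak H$.

\begin{dfn}
A \emph{torsion coset} is a set $C=c+T$, where $c\in\T$ is a torsion point and $T\subseteq\T$ is a subtorus, called the \emph{direction} of $C$. It is \emph{balanced} if $\varnothing\neq C\cap\T^\circ\subseteq\mathfrak B$.

A subtorus $T$, or a coset with direction $T$, is \emph{split} if the Lie algebra of $T$ has a basis $v^1,\ldots,v^r$ of primitive integer vectors with pairwise disjoint supports $D_1,\ldots,D_r$. We fix such a basis for each split $T$, let $D_0$ be the set of remaining indices, and put
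$$
I_T:=\{i:\ v^j_i>0\text{ for some }j\},\qquad Q_T(\alpha):=\prod_{i\in I_T}\big(1-\e(\alpha_i)\big).
$$
\end{dfn}

A subtorus is split exactly when its Lie algebra is defined by equations involving at most two coordinates each. Hence the identity component of an intersection of split subtori is split.

The following lemma is an application of the equidistribution of Galois orbits of torsion points, in the spirit of \cite{Law, Bil}.

\begin{lemma}\label{finite}
The set $\mathfrak H$ is contained in a finite union of split balanced cosets.
\end{lemma}

\begin{proof}
Let $C_1,C_2,\ldots$ enumerate all balanced cosets, and suppose that there are points $\alpha_\nu\in\mathfrak H\setminus(C_1\cup\cdots\cup C_\nu)$ for all $\nu$. After passing to a diagonal subsequence, for each $k\in\Z^N$ either $k\cdot\alpha_\nu\in\Q/\Z$ is eventually constant, or its order tends to infinity. The $k$ of the first kind form a saturated lattice, whose annihilator $T$ is a subtorus. Discarding finitely many terms, all the $\alpha_\nu$ lie in one torsion coset $C$ with direction $T$.

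Let $M$ be the order of $C$ in $\T/T$. It divides the order $d_\nu$ of $\alpha_\nu$. Put $U_\nu:=\{t\in(\Z/d_\nu)^\times: t\equiv1\bmod M\}$, so that $U_\nu\alpha_\nu\subseteq C\cap\mathfrak B$. Let $k$ be of the second kind, and let $o_\nu$ be the order of $k\cdot\alpha_\nu$. Expanding the indicator of $U_\nu$ in Dirichlet characters modulo $M$ and using the bound for Gauss sums, we obtain
$$
\Big|\frac1{|U_\nu|}\sum_{t\in U_\nu}\e(t\,k\cdot\alpha_\nu)\Big|\leq\varphi(M)\frac{\sqrt{o_\nu}}{\varphi(o_\nu)}\longrightarrow0 ,
$$
where $\varphi$ is Euler's function. By Weyl's criterion the sets $U_\nu\alpha_\nu$ become equidistributed in $C$. Since $\mathfrak B$ is closed in $\T^\circ$, the coset $C$ is balanced. This contradicts the choice of the $\alpha_\nu$.

It remains to see that any balanced coset $C=c+T$ lies in a split one. The coordinates restrict to characters $\ell_i$ of $T$. Let $D_0:=\{i:\ell_i=0\}$, and divide the other indices into classes $D_1,\ldots,D_r$ according to proportionality of the $\ell_i$. For $j\geq1$, the Fourier series of $\sum_{i\in D_j}\psi(c_i+\ell_i)$ on $T$ involves only non-zero multiples of the $\ell_i$ with $i\in D_j$. Different $j$ have no frequency in common, and the sum over all $i$ vanishes almost everywhere. So each of these sums vanishes almost everywhere, and $\sum_{i\in D_0}\psi(c_i)=0$. For $i\in D_j$ write $\ell_i=v^j_iu_j$, where $u_j$ generates the cyclic group spanned by these $\ell_i$, and set $v^j_i:=0$ for $i\notin D_j$. As $u_j:T\to\R/\Z$ is surjective, $c+\sum_j\R v^j$ is a split balanced coset containing $C$.
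\end{proof}

\begin{lemma}\label{balanced}
Let $C$ be a split balanced coset with direction $T$, let $\alpha\in C$, and let $v$ be one of $v^1,\ldots,v^r$.
\begin{itemize}
\item[(a)] $\alpha_i\neq0$ for $i\in D_0$, and $\sum_{i\in D_0}\psi(\alpha_i)=0$.
\item[(b)] For every $u\in\R/\Z$, the equation $\alpha_i+v_iu=0$ holds for as many indices with $v_i>0$ as with $v_i<0$. In particular $\sum_iv_i=0$, $r\leq m$, and $Q_T$ vanishes on $C\setminus\T^\circ$.
\item[(c)] Let $T_0\subseteq T$ be a split subtorus. Then $|Q_{T_0}(\alpha)|^2\geq2^{-N}\prod_i|1-\e(\alpha_i)|$. Moreover $Q_T=R\,Q_{T_0}$ on $C$, where $R$ is a signed sum of at most $2^N$ characters of $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinates in $D_0$ are constant on $C$, and they are non-zero because $C$ meets $\T^\circ$. At the point $\alpha+\sum u_jv^j$, the sum $\sum_i\psi$ is a constant plus one function of mean zero of each variable $u_j$. It vanishes almost everywhere, so the constant vanishes, which is (a), and so does each of these functions. The function $u\mapsto\psi(\alpha_i+v_iu)$ jumps by $-\operatorname{sign}(v_i)$ at the $|v_i|$ solutions of $\alpha_i+v_iu=0$. The jumps must cancel, and this gives (b).

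By (b), the polynomials $\prod_{v_i>0}(1-\e(\alpha_i)z^{v_i})$ and $\prod_{v_i<0}(1-\e(-\alpha_i)z^{-v_i})$ have the same roots with the same multiplicities. Both have constant term $1$, so they are equal. At $z=1$ we get
\begin{equation}\label{twosides}
\prod_{v_i>0}\big(1-\e(\alpha_i)\big)=\prod_{v_i<0}\big(-\e(-\alpha_i)\big)\prod_{v_i<0}\big(1-\e(\alpha_i)\big).
\end{equation}
The sum of the basis vectors of $T_0$ is a linear combination of $v^1,\ldots,v^r$. Hence $I_{T_0}$ is disjoint from $D_0$, and it meets each $D_j$ in $\{i:v^j_i>0\}$, in $\{i:v^j_i<0\}$, or not at all. Both claims in (c) now follow from \eqref{twosides} and $|1-\e(\alpha_i)|\leq2$.
\end{proof}

\section{Binomial classes}\label{binomial}

\begin{dfn}\label{atom}
Let $C$ be a split balanced coset with direction $T$, and let $g\in G$. By Lemma \ref{balanced}(b) and Proposition \ref{dictionary} there is a unique $\lambda_{C,g}\in H^{\frac n2,\frac n2}(X)_\prim$ with
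$$
\hat p_{\lambda_{C,g}}(\alpha)=1_C(\alpha)\,Q_T(\alpha)\,\e(\alpha\cdot g),\qquad\alpha\in\hat G .
$$
Write $v^j=v^j_+-v^j_-$, where $v^j_\pm\in\Z_{\geq0}^N$ have disjoint supports. The \emph{ideal of $\lambda_{C,g}$} is $\mathfrak b_{C,g}:=\langle B_1,\ldots,B_r\rangle$, where
$$
B_j:=x^{v^j_+}-\rho_j\,x^{v^j_-},\qquad \rho_j:=\e\Big(\frac{v^j\cdot g}{d}+\frac{|v^j_+|}{2d}\Big)\prod_{i\in D_j}|v^j_i|^{v^j_i/d}.
$$
The $B_j$ are homogeneous by Lemma \ref{balanced}(b).
\end{dfn}

\begin{rmk}
For $v=(1,-1)$ we get $x_0-\rho x_1$ with $\rho^d=-1$, an equation of a linear cycle. For $v=(1,\ldots,1,-p)$ we get a binomial $x_0\cdots x_{p-1}-\rho x_p^p$, as in the equations of Aoki's standard cycles \cite{Aok}. As for those cycles, the identity behind the next result is the Gauss multiplication formula.
\end{rmk}

\begin{prop}\label{persist}
The class $\lambda_{C,g}$ and the ideal $\mathfrak b_{C,g}$ satisfy \eqref{vanishing}.
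\end{prop}

\begin{proof}
Write $M:=M_{\lambda_{C,g}}$, and lift $g$ to $\Z^N$. Fix $a\in\Z_{>0}^N$ with $|a|=qd$, and put $a(s):=a+\sum_js_jv^j$. We claim that there is a polynomial $\Phi$, which is zero or of degree at most $q-m$, such that
\begin{equation}\label{poly}
M(x^{a(s)-1})=\rho_1^{s_1}\cdots\rho_r^{s_r}\,\Phi(s)\qquad\text{for all } s\in\Z^r\text{ with } a(s)\in\Z^N_{>0}.
\end{equation}
This suffices. Indeed, the product of a monomial with $j$ of the binomials involves only monomials $x^{a(s)-1}$ for a single $a$. By \eqref{poly}, the value of $M$ on it is a multiple of a $j$-fold finite difference of $\Phi$, and this is zero if $j>q-m$.

Let $\alpha:=a/d\in\R^N_{>0}$. If the image of $\alpha$ in $\T$ is not in $C$, take $\Phi=0$. Otherwise $M(x^{a(s)-1})$ is a constant times $\prod_j\phi_j(s_j/d)$, where for $v=v^j$
$$
\phi_j(u)=\e(u\,v\cdot g)\prod_{i\in D_j}\Gamma(\alpha_i+v_iu)\prod_{v_i>0}\big(1-\e(\alpha_i+v_iu)\big).
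$$
Apply \eqref{reflection} to the indices with $v_i>0$, and then apply to every Gamma factor the formula $\Gamma(kz)=(2\pi)^{\frac{1-k}2}k^{kz-\frac12}\prod_{t=0}^{k-1}\Gamma(z+\frac tk)$ with $k=|v_i|$. Up to a constant we obtain
$$
\phi_j(u)=\e\Big(u\,v\cdot g+\frac{u|v_+|}2\Big)\prod_{i\in D_j}|v_i|^{v_iu}\cdot\frac{\prod_\beta\Gamma(\beta-u)}{\prod_{\beta'}\Gamma(\beta'-u)} .
$$
Here $\beta$ runs over the numbers $(\alpha_i+t)/|v_i|$ with $v_i<0$, and $\beta'$ over the numbers $(1-\alpha_i+t)/v_i$ with $v_i>0$, in both cases for $0\leq t<|v_i|$. At $u=s_j/d$ the factor in front of the quotient is $\rho_j^{s_j}$.

By Lemma \ref{balanced}(b), the $\beta$ and the $\beta'$ can be matched so that $\beta-\beta'\in\Z$. Since all $\alpha_i>0$, we have $\beta>0$ and $\beta'<1$, so that $\beta-\beta'\geq0$. The quotient is therefore a polynomial in $u$ of degree
$$
\sum\beta-\sum\beta'=\sum_{v_i<0}\Big(\alpha_i+\frac{|v_i|-1}2\Big)-\sum_{v_i>0}\Big(1-\alpha_i+\frac{v_i-1}2\Big)=\sum_{i\in D_j}\Big(\alpha_i-\frac12\Big).
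$$
The sum of these degrees over $j$ is $q-m-\sum_{i\in D_0}(\alpha_i-\frac12)$. This is at most $q-m$ by Lemma \ref{balanced}(a), because $\alpha_i-\frac12\geq\psi(\alpha_i)$.
\end{proof}

\section{Functions with sparse differences}\label{sparse}

Let $H_1,\ldots,H_K$ be subgroups of a finite abelian group $A$. A function on $A$ killed by all the operators $\prod_i(1-\tau_{h_i})$, $h_i\in H_i$, is a sum of $H_i$-invariant functions. We need a stable version of this fact, in which errors are measured by the size of their support and the loss is linear. Statements of this kind go back to the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, and Austin \cite{Aus} proved stability theorems for the same equations with circle valued functions. We give a complete proof of the version we use. Below, $\mathbb E$ denotes the mean.

\begin{prop}\label{stability}
For every $K\geq0$ there is a constant $b_K$ with the following property. For all $A$, $H_1,\ldots,H_K$ as above and every $f:A\to\C$, we can write $f=f_0+f_1+\cdots+f_K$, where $f_i$ is $H_i$-invariant for $i\geq1$ and
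$$
\mu(f_0)\leq b_K\mathop{\mathbb E}_{h_1\in H_1,\ldots,h_K\in H_K}\mu\Big(\prod_{i=1}^K(1-\tau_{h_i})f\Big).
$$
\end{prop}

We begin with a finite, quantitative form of Moore's comparison between cochains defined everywhere and almost everywhere \cite{Moo}. Let a finite group $\Sigma$ act freely on a non-empty finite set $Y$. Let $W$ be a $\Sigma$-module with an invariant \emph{length}, that is, a function $|\cdot|:W\to\R_{\geq0}$ taking finitely many values with $|0|=0$, $|-w|=|w|$ and $|w+w'|\leq|w|+|w'|$. For $p\geq0$ let $C^p(W)$ be the group of equivariant maps $Y^{p+1}\to W$, with the simplicial differential $\partial$, and let $C^{-1}(W):=0$. For $x\in C^p(W)$ we write $\|x\|_1$ and $\|x\|_\infty$ for the mean and the maximum of $|x|$.

\begin{lemma}\label{moore}
There are constants $a_p$, depending only on $p$, such that for every $x\in C^p(W)$ there are $z\in C^p(W)$ and $y\in C^{p-1}(W)$ with
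$$
\|\partial z\|_\infty\leq a_p\|\partial x\|_1,\qquad \|x-z-\partial y\|_1\leq a_p\|\partial x\|_1 .
$$
\end{lemma}

\begin{proof}
Put $\eta:=\|\partial x\|_1$. We use induction on $p$, for all $W$ at once. For $p=0$ there is a value $w$ of $x$ such that the mean of $|x-w|$ is at most $\eta$. By equivariance the same holds for every point of the orbit $\Sigma w$, so this orbit has diameter at most $2\eta$. Since the action on $Y$ is free, there is an equivariant map $z:Y\to\Sigma w$. It satisfies the claim with $a_0=3$.

Let $p\geq1$. Let $W_1$ be the module of all maps $Y\to W$, with the mean of $|\cdot|$ as length. It contains $W$ as the constants, and we give $W_1/W$ the quotient length. Define $x_1\in C^{p-1}(W_1)$ by $x_1(t_1,\ldots,t_p)(t):=x(t,t_1,\ldots,t_p)$. Then $(x-\partial x_1)(t_0,\ldots,t_p)(t)=\partial x(t,t_0,\ldots,t_p)$, so $\|x-\partial x_1\|_1=\eta$. In particular, the image $\bar x_1\in C^{p-1}(W_1/W)$ satisfies $\|\partial\bar x_1\|_1\leq\eta$.

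Apply the induction hypothesis to $\bar x_1$. As the action is free, lifts and nearest points can be chosen equivariantly. We get $z_1\in C^{p-1}(W_1)$, $y_1\in C^{p-2}(W_1)$, $z\in C^p(W)$ and $y\in C^{p-1}(W)$ with
$$
\|\partial z_1-z\|_\infty\leq a_{p-1}\eta,\qquad\|x_1-z_1-\partial y_1-y\|_1\leq a_{p-1}\eta .
$$
Then $\|\partial z\|_\infty\leq(p+2)a_{p-1}\eta$, and
$$
x-z-\partial y=(x-\partial x_1)+\partial(x_1-z_1-\partial y_1-y)+(\partial z_1-z).
$$
So we may take $a_p=(p+3)a_{p-1}$.
\end{proof}

\begin{lemma}\label{discrete}
Let $x:Y^{p+1}\to\C$ be $\Sigma$-invariant. There is a function $x'$ with $\mu(x-x')\leq a_p\,\mu(\partial x)$, which is constant if $p=0$, and is the coboundary of an invariant function if $p\geq1$.
\end{lemma}

\begin{proof}
If $a_p\mu(\partial x)\geq1$, take $x'=0$. Otherwise apply Lemma \ref{moore} to the trivial module $\C$, with $|w|=1$ for all $w\neq0$. Then $\|\partial z\|_\infty<1$, so $\partial z=0$. Hence $z$ is constant if $p=0$. If $p\geq1$, it is the coboundary of its mean over the first variable. Take $x'=z+\partial y$.
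\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
Suppose the claim fails for some $K$. Then there is a sequence of examples, indexed by $\nu\geq1$, in which the mean on the right side is $\eta_\nu$ and every admissible $f_0$ has $\mu(f_0)>\nu\eta_\nu$. Fix the numbers $\eta_\nu$. In the rest of the proof, groups, subgroups and homomorphisms are sequences indexed by $\nu$. For such a group $A=(A_\nu)$, let $\mathcal L(A)$ be the space of sequences of functions $f_\nu:A_\nu\to\C$, modulo those with $\mu(f_\nu)\leq b\,\eta_\nu$ for some $b$ independent of $\nu$. A surjective homomorphism induces an injective pull-back on $\mathcal L$. Put
$$
\mathcal N_K(A):=\mathcal L(A)\Big/\sum_{i=1}^K\mathcal L(A/H_i).
$$
For $J\subseteq\{1,\ldots,K\}$ let $H_J:=\sum_{i\in J}H_i$. Let $\mathcal K_K(A)$ be the complex with $\bigoplus_{|J|=j}\mathcal L(A/H_J)$ in homological degree $j$, whose differential is the alternating sum of the pull-backs. Its homology in degree $0$ is $\mathcal N_K(A)$. We prove, for all $A$ and $H_1,\ldots,H_K$:
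\begin{itemize}
\item[(1)] $\mathcal K_K(A)$ is exact in positive degrees.
\item[(2)] $f\mapsto\prod_i(1-\tau_{h_i})f$ induces an injection $\mathcal N_K(A)\to\mathcal L(A\times H_1\times\cdots\times H_K)$.
\end{itemize}
Statement (2) contradicts the choice of the examples.

Both statements are trivial for $K=0$. Let $K\geq1$ and $H:=H_K$. Put
$$
A_{-1}:=A/H,\qquad A_p:=(A\times H^{p+1})\big/\{(h;-h,\ldots,-h):h\in H\}\quad(p\geq0),
$$
and equip these groups with the images of $H_1,\ldots,H_{K-1}\subseteq A$. We identify $A_0$ with $A$ by $(\xi;h_0)\mapsto\xi+h_0$. The quotient map $A_0\to A_{-1}$ and the simplicial differential in the variables $h_0,\ldots,h_p$ give a sequence of complexes
\begin{equation}\label{rows}
0\to\mathcal K_{K-1}(A_{-1})\to\mathcal K_{K-1}(A_0)\to\mathcal K_{K-1}(A_1)\to\cdots .
\end{equation}
This sequence is exact. To see it, fix $J\subseteq\{1,\ldots,K-1\}$. Over each point of $A/(H_J+H)$, a function on $A_p/H_J$ is the same as a function on $H^{p+1}$ invariant under simultaneous translation by $H\cap H_J$. Apply Lemma \ref{discrete} with $Y=H$ and $\Sigma=H\cap H_J$ over each such point, and take the mean over the points.

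By induction, each complex in \eqref{rows} has homology only in degree $0$, and they all lie in degrees $0,\ldots,K-1$. Hence their homology groups in degree $0$ form an exact sequence. We identify $A_1$ with $A\times H$ by $(\xi;h_0,h_1)\mapsto(\xi+h_1,h_1-h_0)$. The sequence then begins
$$
0\to\mathcal N_{K-1}(A/H)\to\mathcal N_{K-1}(A)\xrightarrow{\ 1-\tau_h\ }\mathcal N_{K-1}(A\times H).
$$
Now $\mathcal K_K(A)$ is the cone of $\mathcal K_{K-1}(A/H)\to\mathcal K_{K-1}(A)$, so the injectivity of the first map gives (1). The cokernel of that map is $\mathcal N_K(A)$, which thus embeds in $\mathcal N_{K-1}(A\times H)$. Statement (2) for $K-1$ and the group $A\times H$ gives (2) for $K$.
\end{proof}

\section{Proof of Theorem \ref{structure}}

The main step is the following proposition. The subgroup $\Gamma_0$ in it is needed only for Theorem \ref{weighted}.

\begin{prop}\label{decomposition}
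There is a finite set $\mathcal D$ of split balanced cosets, depending only on $n$, with the following property. Let $\lambda$ be an integral Hodge cycle on $X$, invariant under a subgroup $\Gamma_0\subseteq G$, and put $\varepsilon:=\|\lambda\|^2/d^{n+1}$. Then there are $\Gamma_0$-invariant functions $f_C:G\to\C$, for $C\in\mathcal D$, such that $f_C$ has spectrum in $C$ and
$$
\hat p_\lambda=\sum_{C\in\mathcal D}Q_{T_C}\,\hat f_C,\qquad\mu(f_C)=O(\varepsilon).
$$
Here $T_C$ is the direction of $C$.
\end{prop}

\begin{proof}
\emph{Step 1: the cosets.} Let $\mathcal C_m$ be a finite set of split balanced cosets covering $\mathfrak H$ (Lemma \ref{finite}). They have dimension at most $m$. Let $\mathcal T$ be the finite set of identity components of intersections of their directions. For $r=m,m-1,\ldots,0$ we proceed as follows. Choose an integer $M_r\geq1$ such that $M_rC\subseteq T_C$ for all $C\in\mathcal C_r$, and divisible by $M_{r+1}$ if $r<m$. Let $\mathcal C_{r-1}$ consist of the members of $\mathcal C_r$ of dimension less than $r$, together with those connected components of the sets
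\begin{equation}\label{lower}
\{\alpha\in C:\ M_r\alpha\in T'\},\qquad C\in\mathcal C_r,\quad\dim C=r,\quad T'\in\mathcal T,\quad T_C\not\subseteq T',
\end{equation}
which meet $\T^\circ$. Each $\mathcal C_r$ is a finite set of split balanced cosets of dimension at most $r$, with directions in $\mathcal T$, and $\mathcal C_{-1}=\varnothing$. Let $\mathcal D$ be the union of the $\mathcal C_r$. Nothing so far depends on $d$.

\medskip
\emph{Step 2: the quantities to be controlled.} For $T\in\mathcal T$ and $M\geq1$, let $H(T,M)\subseteq G$ be the image of $M\cdot T^\perp$, where $T^\perp\subseteq\Z^N$ is the annihilator of $T$. A character $\alpha\in\hat G$ is trivial on $H(T,M)$ if and only if $M\alpha\in T$. To the pair $(T,M)$ we attach the list of subgroups
\begin{equation}\label{list}
\Z\epsilon_i\quad(i\in I_T),\qquad\qquad H(T',M)\quad(T'\in\mathcal T,\ T\not\subseteq T').
\end{equation}
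For a tuple $h$ consisting of one element of each of them, let $\Delta_h$ be the product of the corresponding operators $1-\tau$. It is a signed sum of $O(1)$ translations. It kills the Fourier coefficients at all $\alpha$ with $Q_T(\alpha)=0$, and at all $\alpha$ with $M\alpha\in T'$ for some $T'$ in \eqref{list}.

For a function $p$ with spectrum in $\T^\circ$, let $p/Q_T$ be the function whose Fourier transform is $\hat p/Q_T$ on $\T^\circ$ and zero elsewhere. Put
$$
\sigma_{T,M}(p):=\mathop{\mathbb E}_h\ \mu\big(\Delta_h(p/Q_T)\big).
$$
This is subadditive in $p$. We need two estimates.

The first is the one that uses integrality:
\begin{equation}\label{first}
\sigma_{T,M}(p_\lambda)=O(\varepsilon)\qquad\text{if } M_m\text{ divides }M .
\end{equation}
Indeed, $1-\tau_{k\epsilon_i}=(1+\tau_{\epsilon_i}+\cdots+\tau_{(k-1)\epsilon_i})(1-\tau_{\epsilon_i})$. So $u:=\Delta_h(p_\lambda/Q_T)$ is an integer combination of translates of $p_\lambda$, and has integer values. Hence $\mu(u)\leq\sum|\hat u|^2$. A point $\alpha$ of the spectrum of $u$ lies in some $C\in\mathcal C_m$. We must have $T\subseteq T_C$, since otherwise $\Delta_h$ kills the coefficient at $\alpha$. Lemma \ref{balanced}(c) and \eqref{norm} now give
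$$
\mu(u)\leq\sum_\alpha|\hat u(\alpha)|^2=O\Big(\sum_{\alpha\in\hat G\cap\mathfrak B}\frac{|\hat p_\lambda(\alpha)|^2}{\prod_i|1-\e(\alpha_i)|}\Big)=O(\varepsilon).
$$

For the second, let $C\in\mathcal D$, let $f$ be any function with spectrum in $C$, and define $p$ by $\hat p=Q_{T_C}\hat f$. The spectrum of $p$ lies in $\T^\circ$ by Lemma \ref{balanced}(b). Then
\begin{equation}\label{second}
\sigma_{T,M}(p)=O(\mu(f))\qquad\text{if } MC\subseteq T_C .
\end{equation}
Indeed, if $T\not\subseteq T_C$ then $\Delta_h(p/Q_T)=0$. If $T\subseteq T_C$, write $Q_{T_C}=R\,Q_T$ on $C$ as in Lemma \ref{balanced}(c). Then $\Delta_h(p/Q_T)=\Delta_h\tilde f$, where $\tilde f$ has Fourier transform $R\hat f$. This is a signed sum of $O(1)$ translates of $f$.

\medskip
\emph{Step 3: descending induction.} Suppose that $f_C$ has been constructed, with the required invariance, spectrum and bound, for all $C\in\mathcal D$ of dimension greater than $r$. Define $p_r$ by
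$$
\hat p_r:=\hat p_\lambda-\sum_{\dim C>r}Q_{T_C}\hat f_C ,
$$
and suppose that its spectrum, which lies in $\T^\circ$, is covered by $\mathcal C_r$. This holds for $r=m$. Put $M:=M_r$. By \eqref{first} and \eqref{second}, $\sigma_{T,M}(p_r)=O(\varepsilon)$ for all $T\in\mathcal T$.

Fix $T\in\mathcal T$ of dimension $r$. Let $f$ be the part of $p_r/Q_T$ with spectrum in $\{\alpha:M\alpha\in T\}$. The rest of the spectrum lies in cosets of $\mathcal C_r$ with directions $T'\neq T$. These have dimension at most $r$, so $T\not\subseteq T'$. Therefore $\Delta_hf=\Delta_h(p_r/Q_T)$. The function $f$ descends to $A:=G/(H(T,M)+\Gamma_0)$. Apply Proposition \ref{stability} to $A$ and the images of the subgroups \eqref{list}. We obtain a function $f_0$ on $G$, invariant under $H(T,M)+\Gamma_0$, such that $\mu(f_0)=O(\varepsilon)$ and
\begin{equation}\label{agree}
\hat f_0(\alpha)=\hat f(\alpha)\qquad\text{unless } Q_T(\alpha)=0,\text{ or } M\alpha\in T'\text{ for some } T'\in\mathcal T\text{ with } T\not\subseteq T'.
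\end{equation}
The spectrum of $f_0$ lies in the $M^{N-r}$ cosets of $T$ which make up $\{\alpha:M\alpha\in T\}$. For $C=c+T\in\mathcal C_r$ let $f_C$ be the part of $f_0$ with spectrum in $C$. Explicitly, $f_C$ is the mean of $\e(-c\cdot k)\tau_kf_0$ over $k\in T^\perp/MT^\perp$. So $f_C$ is $\Gamma_0$-invariant and $\mu(f_C)\leq M^N\mu(f_0)=O(\varepsilon)$.

Doing this for all $T$ of dimension $r$ defines $p_{r-1}$. Let $C\in\mathcal C_r$ have dimension $r$, and let $\alpha\in C\cap\hat G$ lie in none of the sets \eqref{lower} attached to $C$. Then $\alpha$ lies in no other member of $\mathcal C_r$. Moreover $Q_{T_C}(\alpha)\hat f_C(\alpha)=\hat p_r(\alpha)$: this follows from \eqref{agree} if $Q_{T_C}(\alpha)\neq0$, and otherwise both sides vanish. Hence $\hat p_{r-1}(\alpha)=0$. This shows that the spectrum of $p_{r-1}$ is covered by $\mathcal C_{r-1}$. At the end $p_{-1}=0$, as desired.
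\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Apply Proposition \ref{decomposition}. Let $C=c+T\in\mathcal D$ have dimension $r$, and let $H_T:=H(T,1)$, a subgroup of index $d^r$ in $G$. Having spectrum in $C$ means that $\tau_kf_C=\e(c\cdot k)f_C$ for all $k\in T^\perp$. So the support of $f_C$ is a union of $\mu(f_C)d^r$ cosets of $H_T$. The restriction of $f_C$ to one of them, say $g+H_T$, has Fourier transform $d^{-r}f_C(g)1_C(\alpha)\e(\alpha\cdot g)$. Therefore
\begin{equation}\label{sum}
\lambda_\prim=\sum_{C\in\mathcal D}\ \sum_g d^{-\dim C}f_C(g)\,\lambda_{C,g},
\end{equation}
where $g$ runs over representatives of the cosets in the support of $f_C$. We take as $\lambda_l$ the terms of this sum, and as $\mathfrak b_l$ the ideals $\mathfrak b_{C,g}$. Item (i) holds because $\mathcal D$ is finite. Item (ii) follows from Propositions \ref{persist} and \ref{criterion}. Finally, $C$ contributes $\mu(f_C)d^r\cdot d^{n+1-r}=O(\|\lambda\|^2)$ to the sum in (iii).
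\end{proof}

\section{Proof of Theorems \ref{main} and \ref{weighted}}

\begin{proof}[Proof of Theorem \ref{main}]
With the notation of Theorem \ref{structure}, let $L:=\bigcap_l(\mathfrak b_l)_d\subseteq S_d$. Along the germ of $F+L$, the transport of $\lambda$ is real and lies in $\mathsf F^{\frac n2}$, so it is a Hodge cycle. Each $\mathfrak b_l$ is a complete intersection of codimension $r_l$ and degree $O(1)$. Hence
$$
\codim L\leq\sum_l\dim(S/\mathfrak b_l)_d=O\Big(\sum_ld^{\,n+1-r_l}\Big)=O(\|\lambda\|^2). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The substitution $y_i=x_i^{w_i}$ identifies $X_w$ with $X/\Gamma_0$, where $\Gamma_0:=\prod_i(d/w_i)\Z/d\Z\subseteq G$. It identifies the polynomials of weighted degree $d$ with $S_d^{\Gamma_0}$. As the $w_i$ have no common factor, the quotient map $\pi:X\to X_w$ has degree $|\Gamma_0|$. The class $\pi^*\lambda$ is an invariant integral Hodge cycle, $V_\lambda=V_{\pi^*\lambda}\cap S_d^{\Gamma_0}$, and
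$$
\varepsilon:=\|\pi^*\lambda\|^2/d^{n+1}=|\Gamma_0|\,\|\lambda\|^2/d^{n+1}.
$$
Write $(\pi^*\lambda)_\prim$ as in \eqref{sum}, with $\Gamma_0$-invariant functions $f_C$.

Fix $C\in\mathcal D$, with direction $T$ and basis $v^1,\ldots,v^r$. Let $\Lambda:=\prod_iw_i\Z$, so that the characters of $G/\Gamma_0$ are the $a/d$ with $a\in\Lambda$. Let $e_j$ be the least positive integer with $e_jv^j\in\Lambda$; it divides $d$. The index $\iota$ of $H_T+\Gamma_0$ in $G$ is the number of characters of $G/\Gamma_0$ lying in $T$, so $\iota=\prod_j(d/e_j)$. For $g\in G$, the binomials
$$
x^{e_jv^j_+}-\rho_j^{e_j}x^{e_jv^j_-},\qquad j=1,\ldots,r,
$$
belong to $\mathfrak b_{C,g}\cap S^{\Gamma_0}$, and depend only on $g$ modulo $H_T+\Gamma_0$. Let $\mathfrak a_{C,g}$ be the ideal they generate in $S^{\Gamma_0}$. As $g$ runs over the support of $f_C$, at most $\mu(f_C)\,\iota=O(\varepsilon\iota)$ different ideals occur.

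We claim that
\begin{equation}\label{count}
\dim(S^{\Gamma_0}/\mathfrak a_{C,g})_d=O\Big(\frac{d^{n+1}}{|\Gamma_0|\,\iota}\Big).
\end{equation}
The space $S_d^{\Gamma_0}$ is spanned by the $x^b$ with $b\geq0$ in $\Lambda_d:=\{b\in\Lambda:\sum b_i=d\}$. Two such monomials are proportional modulo $\mathfrak a_{C,g}$ if their exponents differ by an element of $\Lambda':=\sum_j\Z e_jv^j$. Indeed, the $v^j$ have disjoint supports, so one exponent can be reached from the other by steps $\pm e_jv^j$ along which each coordinate is monotone. It is thus enough to count the cosets of $\Lambda'$ in $\Lambda_d$ which contain some $b\geq0$. Each of them contains the $\iota$ points $b+\sum s_je_jv^j$, $0\leq s_j<d/e_j$, whose coordinates are $O(d)$. On the other hand, $\Lambda_d$ meets at most $d^{n+1}/|\Gamma_0|$ residue classes modulo $d\Z^N$, because the sum of the coordinates maps $\Lambda/d\Z^N$ onto $\Z/d$. Each residue class has $O(1)$ points with coordinates $O(d)$. This proves \eqref{count}.

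Let $L\subseteq S_d^{\Gamma_0}$ be the intersection of the spaces $(\mathfrak a_{C,g})_d$ over all terms of \eqref{sum}. Its codimension is $O(\varepsilon\,d^{n+1}/|\Gamma_0|)=O(\|\lambda\|^2)$. As in the previous proof, the germ of $F+L$ lies in $V_\lambda$.
\end{proof}

\section{Proof of Theorem \ref{short}}

We first identify the binomial classes with $r=m$. Let $C$ be a split balanced coset of dimension $m$. By Lemma \ref{balanced}(b), the sets $D_1,\ldots,D_m$ form a partition of the indices into pairs $\{i,i'\}$, and $C$ is the subtorus $T$ given by $\alpha_i+\alpha_{i'}=0$ for all these pairs. We call such a $T$ a \emph{matching}. The group $H_T$ is given by the equations $g_i=g_{i'}$, and the $\epsilon_i$ with $i\in I_T$ form a basis of $G/H_T\simeq(\Z/d)^m$. The ideal $\mathfrak b_{T,g}$ defines a linear space $\Pi_{T,g}\subseteq X$ of dimension $\frac n2$. Put $\xi_{T,g}:=d^{-m}\lambda_{T,g}$. Its period function is
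\begin{equation}\label{linearperiod}
p_{\xi_{T,g}}=\prod_{i\in I_T}(1-\tau_{\epsilon_i})\,1_{g+H_T}.
\end{equation}
The following lemma is known, see \cite{DS} and \cite[\S8]{Vil}. We include a proof in our normalization.

\begin{lemma}\label{linear}
We have $\xi_{T,g}=\pm[\Pi_{T,g}]_\prim$ and $d\,\|\xi_{T,g}\|^2=(d-1)^m$. If $(T,g+H_T)\neq(T',g'+H_{T'})$, then $d\,|\int_X\xi_{T,g}\wedge\xi_{T',g'}|\leq(d-1)^{m-1}$.
\end{lemma}

\begin{proof}
These classes are real by \eqref{linearperiod}. On $T$ we have $|Q_T|^2=\prod_i|1-\e(\alpha_i)|$. Polarizing \eqref{norm}, we see that $d\int_X\xi_{T,g}\wedge\xi_{T',g'}$ is a sum of numbers of modulus $1$, indexed by $T\cap T'\cap\hat G\cap\T^\circ$. For $T\neq T'$ this set has at most $(d-1)^{m-1}$ points. For $T=T'$ the sum is $\pm\sum\e(\alpha\cdot(g-g'))$. Up to sign, this is a product of $m$ factors equal to $d-1$ or $-1$, and all of them equal $d-1$ exactly when $g-g'\in H_T$.

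By Proposition \ref{persist}, the periods \eqref{moments} of $\xi_{T,g}$ with $q=m$ vanish on $\mathfrak b_{T,g}$, and by \eqref{reduction} they vanish on the Jacobian ideal $J^F$. The same holds for the periods of $\Pi_{T,g}$ \cite[Theorem 1.2]{Vil}. The quotient $S/(\mathfrak b_{T,g}+J^F)$ has dimension one in degree $m(d-2)$, so the two classes are proportional. They have the same norm, because $\Pi_{T,g}\cdot\Pi_{T,g}=(1-(1-d)^m)/d$ \cite[Corollary 8.3]{Vil}. Hence the factor is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Take $c_n:=2^{-m}/C'_n$, and consider the decomposition \eqref{sum} of $\lambda_\prim$. By Theorem \ref{structure}(iii), it has no term with $r_l\leq\frac n2$, and the number $s$ of its terms satisfies $2^ms<d$. Thus
$$
p_\lambda=\sum_Tp_T,\qquad p_T:=\prod_{i\in I_T}(1-\tau_{\epsilon_i})f_T ,
$$
where $T$ runs over the matchings, $f_T$ is a complex function on $G/H_T$, and the supports of all the $f_T$ together consist of $s$ cosets.

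We claim that each $f_T$ has integer values. A coset of $H_T$ has $d^m$ points, and it meets a coset of $H_{T'}$, $T'\neq T$, in at most $d^{m-1}$ points. The supports of the $p_{T'}$ consist of at most $2^ms<d$ cosets in total. So every coset of $H_T$ contains a point where all $p_{T'}$ with $T'\neq T$ vanish. At that point $p_T=p_\lambda\in\Z$, and hence $p_T$ has integer values. Since $s<d$, each of the $m$ coordinates on $G/H_T$ omits some value on the support of $f_T$. Summing $p_T$ in each coordinate, starting from these values, we recover $f_T$. This proves the claim.

By Lemma \ref{linear}, $\lambda_\prim=\sum_{l=1}^sk_l[\Pi_l]_\prim$ with $k_l\in\Z$. Then $\lambda-\sum k_l[\Pi_l]=k_0\theta^{\frac n2}$ for some $k_0\in\Q$, and intersecting with a linear cycle shows that $k_0\in\Z$. The same lemma gives
\begin{equation}\label{gram}
d\,\|\lambda\|^2\geq\big((d-1)^m-(s-1)(d-1)^{m-1}\big)\sum_{l=1}^sk_l^2=(d-1)^{\frac n2}(d-s)\sum_{l=1}^sk_l^2 .
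\end{equation}
Since $s\leq d/2$, this is the stated bound on $\sum k_l^2$.

Finally let $d>c_n^{-1}$, and suppose that $0<\|\lambda\|^2\leq(d-1)^m/d$. Then $\|\lambda\|^2<c_nd^m$, so the above applies. If $\sum_{l\geq1}k_l^2\geq2$, then \eqref{gram} gives $d\|\lambda\|^2\geq d(d-1)^{\frac n2}>(d-1)^m$, which is impossible. Hence $\lambda_\prim=\pm[\Pi]_\prim$ for a linear space $\Pi$.
\end{proof}

\section{Final remarks}\label{final}

For a single pair $(n,d)$ the existence of some constant in Theorem \ref{main} is obvious. The content of Theorems \ref{main} and \ref{weighted} is that one constant serves all degrees and all weights. We have not computed $C_n$, and the argument is far too wasteful to test the numerical value proposed in \cite{BBGL}. In particular, it does not decide whether the Fermat sextic fourfold has a general Hodge cycle within the tadpole bound, the question studied in \cite{BV, BFLV}.

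The proof uses the group $G$ throughout. We do not know whether $\codim V_\lambda\leq C_n\|\lambda\|^2$ holds for all smooth hypersurfaces of even dimension $n\geq4$. Since $\|\lambda\|^2$ is constant under parallel transport, Theorems \ref{main} and \ref{short} give lower bounds for it along every Hodge locus that passes through the Fermat point. The general case would imply, for instance, that a vanishing cycle is never a Hodge cycle on a smooth hypersurface of large degree.

\begin{thebibliography}{99}

\bibitem{Aok} N. Aoki, \emph{Some new algebraic cycles on Fermat varieties}, J. Math. Soc. Japan 39 (1987), 385--396.

\bibitem{Aus} T. Austin, \emph{Partial difference equations over compact Abelian groups, I: modules of solutions}, preprint (2013).

\bibitem{BBGL} I. Bena, J. Bl\aa b\"ack, M. Gra\~na and S. L\"ust, \emph{The tadpole problem}, arXiv:2010.10519.

\bibitem{BBG} I. Bena, C. Brodie and M. Gra\~na, \emph{D7 moduli stabilization: the tadpole menace}, arXiv:2112.00013.

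\bibitem{Bil} Y. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997), 465--476.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem{BFLV} A. P. Braun, H. Fortin, D. L\'opez Garc\'ia and R. Villaflor Loyola, \emph{More on $G$-flux and general Hodge cycles on the Fermat sextic}, arXiv:2401.00470.

\bibitem{BV} A. P. Braun and R. Valandro, \emph{$G_4$ flux, algebraic cycles and complex structure moduli stabilization}, J. High Energy Phys. 01 (2021), 207.

\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem{DS} A. Degtyarev and I. Shimada, \emph{On the topology of projective subspaces in complex Fermat varieties}, J. Math. Soc. Japan 68 (2016), 975--996.

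\bibitem{Del} P. Deligne, \emph{Hodge cycles on abelian varieties} (notes by J. S. Milne), in: Lecture Notes in Math. 900, Springer, 1982.

\bibitem{DV} J. Duque Franco and R. Villaflor Loyola, \emph{On fake linear cycles inside Fermat varieties}, arXiv:2112.14818.

\bibitem{FL} H. Fortin and D. L\'opez Garc\'ia, \emph{Hodge theory and $G_4$ fluxes in weighted projective spaces: Galois action}, arXiv:2606.05530.

\bibitem{GGHHP} M. Gra\~na, T. W. Grimm, D. van de Heisteeg, A. Herr\'aez and E. Plauschinn, \emph{The tadpole conjecture in asymptotic limits}, J. High Energy Phys. 08 (2022), 237.

\bibitem{Gri} P. A. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

\bibitem{Law} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. 4, Amer. Math. Soc., 1991.

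\bibitem{Moo} C. C. Moore, \emph{Group extensions and cohomology for locally compact groups III}, Trans. Amer. Math. Soc. 221 (1976), 1--33.

\bibitem{Mov17} H. Movasati, \emph{Gauss--Manin connection in disguise: Noether--Lefschetz and Hodge loci}, arXiv:1411.1766.

\bibitem{Mov16} H. Movasati, \emph{Why should one compute periods of algebraic cycles?}, arXiv:1602.06607.

\bibitem{MovBook} H. Movasati, \emph{A course in Hodge theory, with emphasis on multiple integrals}, International Press, 2021.

\bibitem{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem{Shi} T. Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann. 245 (1979), 175--184.

\bibitem{Vil} R. Villaflor Loyola, \emph{Periods of complete intersection algebraic cycles}, Manuscripta Math. 167 (2022), 765--792. Numbering as in the arXiv version.

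\bibitem{Vil22} R. Villaflor Loyola, \emph{Small codimension components of the Hodge locus containing the Fermat variety}, arXiv:2001.01019.

\end{thebibliography}

\end{document}
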